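\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Norm}{Norm}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\mf}{\mathfrak}
\newcommand{\gm}{\gamma}
\newcommand{\half}{\frac12}

\title[The integration formula for unipotent radicals]{A short proof of the integration formula for unipotent radicals of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
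Let $N$ be the unipotent radical of a maximal parabolic subgroup of an orthogonal, symplectic or unitary group over a local field, and let $M$ be a Levi factor. Mitra and Spallone proved a Weyl-type integration formula for the action of $M$ on $N$. We give a short proof which treats all these groups together. We fibre $N$ over a vector space on which $M$ has open orbits, and identify a generic fibre with part of an isometry group by the Cayley transform. No computation with root vectors is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a local field of characteristic other than two, and let $G^1$ be the isometry group of an orthogonal, symplectic or Hermitian space $V$. A totally isotropic subspace $W$ determines a parabolic subgroup $P=MN$. Here $M=G\times H$, where $G=\GL(W)$ and $H$ is the isometry group of a nondegenerate subspace $X$. The standard intertwining operator for $P$ is an integral over $N$. To locate its poles, Shahidi \cite{S95} and Goldberg-Shahidi \cite{GS98} sort $N$ into $\Int(M)$-orbits, by means of a norm map from an open subset of $N$ to $H$. One then needs to know how the measure on $N$ decomposes along these orbits.

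Mitra and Spallone \cite{MS} answered this question under the hypothesis
\begin{equation}\label{hyp}
1\leq k=\dim W\leq \ell=\dim X,\quad\text{with $k$ even if $V$ is symplectic.}
\end{equation}
We outline their notation here; full definitions are in Sections \ref{prelim}--\ref{disc}. Let $Y$ run over the $H$-orbits of nondegenerate $k$-dimensional subspaces of $X$, and let $T$ run over the conjugacy classes of maximal tori in $H_Y=\Isom(Y)$. Let $\epsilon\in H_Y$ be $-1$ if $V$ is orthogonal and $k$ is odd, and $1$ otherwise. A regular $\gm\in T$ gives an element $n_Y(\epsilon\gm)\in N$, whose stabilizer in $M$ is a group $\Delta_T\cong Z_{H_Y}(T)\times H_{Y^\perp}$. It also gives an element $(\epsilon\gm)_G\in G$. Put
\begin{equation}\label{J}
J_T(\gm)=|D_{H_Y}(\gm)|^{\half}\,|D^\theta_G((\epsilon\gm)_G)|^{\half}\,\|\epsilon\gm-1\|^{\half(\ell-k)},
\end{equation}
where $D_{H_Y}$ and $D_G^\theta$ are the ordinary and twisted discriminants, and $\|\cdot\|$ is the absolute value of the determinant on $Y$. Finally, a Haar measure $dn$ on $N$ determines an $\Int(M)$-invariant measure $d_Mn$.

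\begin{thm}[{\cite[Theorem 1 and Section 11.3]{MS}}]\label{main}
Assume \eqref{hyp}, and fix Haar measures $dn$ on $N$ and $dm$ on $M$. There are Haar measures $dh'$ on the groups $H_{Y^\perp}$ so that for all $f\in L^1(N,d_Mn)$,
\[
\int_N f(n)\,d_Mn=\sum_{Y,T}|W_{H_Y}(T)|^{-1}\int_T J_T(\gm)\int_{M/\Delta_T}f(\Int(m)n_Y(\epsilon\gm))\,\frac{dm}{dz}\,d\gm .
\]
Here $d\gm$ is any Haar measure on $T$, and $dz$ is the Haar measure on $\Delta_T$ which equals $d\gm\,dh'$ on the open subgroup $T\times H_{Y^\perp}$.
\end{thm}

The measures $dh'$ are made explicit in Section \ref{final}.

The proof in \cite{MS} works directly with the map $M/\Delta_T\times T_{\reg}\to N$. It determines the fibres, proves that the images are dense, and compares tangent spaces through four exact sequences. It then computes the Jacobian on root spaces, separately for types $B$, $C$, $D$ and for unitary groups, and passes from split or quasisplit groups to general ones. Spallone \cite{IFS} had earlier treated the case $k=\ell$, which Li \cite{Li} applied to endoscopy, and \cite{MS13} treats orthogonal and symplectic groups with $k$ even. Yu \cite{Yu} independently found an equivalent formula for quasisplit orthogonal and symplectic groups. (For \cite{IFS} and \cite{Yu} we rely on the account in \cite{MS}.)

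Our proof is short because the tori enter only at the end. An element of $N$ is a pair of linear maps $(\xi,\eta)$ with $\eta+\eta^*+\xi\xi^*=0$. Almost every $\xi$ lies in an open $M$-orbit, and these orbits are indexed by $Y$. With $\xi$ fixed, the equation for $\eta$ becomes $x+x^*+1=0$ in $\End(Y)$. Its invertible solutions are the Cayley transforms $x=(y-1)^{-1}$ of the isometries $y$ of $Y$ without nonzero fixed vectors. So integration over $N$ reduces to integration over $H_Y$, where Weyl's formula applies. A block triangular map then brings the Jacobian into the form \eqref{J}.

Several ingredients are known. The elements $n_Y(y)$ and the equation $x+x^*+1=0$ appear in \cite{MS}. The Cayley transform and its Jacobian are classical; see \cite{Weyl}, and more recently \cite[Appendix A]{MPP} and \cite[Section 6]{JLZ}. Brenner \cite{Br} uses this transform to compare Weyl's formulas on a group and on its Lie algebra. Our Lemma \ref{twisted} is a uniform version of discriminant identities in \cite[Proposition 14]{IFS} and \cite[Section 11.2]{MS}. What we add is the reduction to $H_Y$ in Proposition \ref{notori}, and a proof of Lemma \ref{twisted} without cases. We assume no result from these papers, and we include a proof of Weyl's formula in the form required.

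Section \ref{prelim} fixes notation. Section \ref{fibre} carries out the reduction to $H_Y$, and Section \ref{disc} deals with tori and discriminants. In Section \ref{final} we deduce Theorem \ref{main}, together with its version for Haar measure.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
In the unitary case let $E$ be the quadratic extension of $F$ over which $V$ is defined; otherwise let $E=F$. The symbols $\Hom$, $\End$ and $\GL$, and the dimensions of subspaces of $V$, refer to $E$. Lie algebras, written in Fraktur, are regarded as $F$-spaces. Boldface letters denote algebraic groups, and ordinary letters their $F$-points. Put
\[
\kappa=1,\ -1,\ 0\quad\text{in the symplectic, orthogonal and unitary cases respectively.}
\]

Let $|\cdot|$ be the normalized absolute value of $F$. The \emph{modulus} of an $F$-linear automorphism is $|\det_F|$, the factor by which it scales Haar measure. For an $E$-linear endomorphism $A$ we write $\|A\|=|\det_F A|=|\det_E A|_E$.

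Write $V=W\oplus X\oplus W'$, with $W'$ totally isotropic and $X=(W+W')^\perp$. We extend maps between summands by zero to endomorphisms of $V$, and write $A^*$ for the adjoint of $A$. Thus the adjoint of a map $X\to W$ is a map $W'\to X$, and $*$ preserves $\Hom(W',W)$. Adjoint maps have the same value of $\|\cdot\|$, so isometries have $\|h\|=1$.

\subsection{Measures}
We use three standard facts (see \cite[Section 10]{BV} and \cite[Chapter VII, Section 2]{BI}).
\begin{itemize}
\item The change of variables formula holds for a surjective local isomorphism of analytic $F$-manifolds with $d$ points in each fibre, after dividing by $d$.
\item In a smooth, geometrically irreducible $F$-variety, the $F$-points of a proper closed subvariety form a null set.
\item For closed unimodular subgroups $A\subseteq B$ of a unimodular group $C$, integration over $C/A$ is integration over $B/A$ followed by integration over $C/B$.
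\end{itemize}
The groups in our quotients are reductive, possibly disconnected, and hence unimodular. We prove each formula for nonnegative Borel functions; integrable functions follow by linearity. Our sums are indexed by disjoint open sets in second countable spaces, so they are countable.

\subsection{Subspaces of $X$}
By \eqref{hyp}, $X$ has nondegenerate subspaces of dimension $k$. Choose one such $Y$ from each $H$-orbit, and let $Y^\perp$ be its orthogonal complement in $X$. The stabilizer of $Y$ in $H$ is $H_Y\times H_{Y^\perp}$, where $H_Y=\Isom(Y)$ and $H_{Y^\perp}=\Isom(Y^\perp)$. We have $\mf h_Y=\{A\in\End(Y)\mid A^*=-A\}$.

\begin{lemma}\label{modulus}
For $g\in\GL(Y)$, the map $A\mapsto gAg^*$ has modulus $\|g\|^{k+\kappa}$ on $\mf h_Y$, and modulus $\|g\|^{k-\kappa}$ on the space of self-adjoint elements of $\End(Y)$.
\end{lemma}

\begin{proof}
Each modulus is a continuous homomorphism $\GL(Y)\to\mathbb R_{>0}$. It is trivial on $\SL(Y)$, and so is a real power of $\|g\|$. The two spaces have $F$-dimension $[E:F]\,k(k\pm\kappa)/2$, and taking $g\in F^\times$ gives the exponents.
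\end{proof}

For each $Y$ fix an isomorphism $\xi_Y:Y\to W$, extended by zero on $Y^\perp$. Then
\begin{equation}\label{transport}
\End(Y)\to\Hom(W',W),\qquad A\mapsto \xi_YA\xi_Y^*
\end{equation}
is an isomorphism which commutes with $*$. It carries $\mf h_Y$ onto $\mf z=\{s\in\Hom(W',W)\mid s^*=-s\}$. By Lemma \ref{modulus}, the map $s\mapsto gsg^*$ on $\mf z$ has modulus $\|g\|^{k+\kappa}$ for $g\in G$.

\subsection{The unipotent radical}
The elements of $M$ are $m(g,h)=g+h+(g^*)^{-1}$, with $g\in G$ and $h\in H$. We put $\|m(g,h)\|=\|g\|$. The elements of $N$ are $n(\xi,\eta)=1+\xi-\xi^*+\eta$, where $\xi\in\Hom(X,W)$ and $\eta\in\Hom(W',W)$ satisfy
\[
\eta+\eta^*+\xi\xi^*=0 .
\]
Equivalently, $\eta=s-\half\xi\xi^*$ with $s\in\mf z$. In the coordinates $(\xi,s)$, left translation in $N$ adds a constant to $\xi$ and a function of $\xi$ to $s$. So we may write $dn=d\xi\,ds$, with Haar measures on $\Hom(X,W)$ and $\mf z$.

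We have $\Int(m(g,h))\,n(\xi,\eta)=n(g\xi h^{-1},g\eta g^*)$. Thus $m=m(g,h)$ sends $\xi$ to $m\xi=g\xi h^{-1}$, with modulus $\|m\|^\ell$, and sends $s$ to $gsg^*$, with modulus $\|m\|^{k+\kappa}$. Writing $\delta_N(m)=\det_F(\Ad(m);\mf n)$, we obtain
\[
|\delta_N(m)|=\|m\|^{e},\qquad\text{where } e=\ell+k+\kappa .
\]

\begin{defn}
Fix an isomorphism $\upsilon_0:W\to W'$, and write $\|\eta\|=\|\eta\upsilon_0\|$ for $\eta\in\Hom(W',W)$. On the set where $\eta$ is invertible, which has full measure in $N$, put
\[
d_Mn=|\delta_N(m(\eta\upsilon_0,1))|^{-\half}\,dn=\|\eta\|^{-e/2}\,dn .
\]
\end{defn}

This measure is $\Int(M)$-invariant, since $\|g\eta g^*\|=\|g\|^2\|\eta\|$.

\section{Fibering $N$ over $\Hom(X,W)$}\label{fibre}

\subsection{The open orbits}

\begin{defn}
For $h\in H_Y\times H_{Y^\perp}$ put $\Delta(h)=m(\xi_Y\,h|_Y\,\xi_Y^{-1},h)$, and let $S_Y$ be the image of $\Delta$.
\end{defn}

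\begin{lemma}\label{orbits}
The orbits $M\xi_Y$ are open and disjoint, and their union has full measure in $\Hom(X,W)$. The orbit map identifies $M/S_Y$ with $M\xi_Y$.
\end{lemma}

\begin{proof}
The image of $\xi^*$ is $(\ker\xi)^\perp$. Hence $\xi\xi^*$ is invertible exactly when $\xi$ is surjective with nondegenerate kernel. This holds for $\xi_Y$, and therefore for almost all $\xi$. Two surjections with the same kernel differ by a unique element of $G$, and $\ker(g\xi h^{-1})=h\ker\xi$. So the set of such $\xi$ is the disjoint union of the $M\xi_Y$, and the stabilizer of $\xi_Y$ is $S_Y$.

It remains to see that the orbit map is a submersion. Its differential is $(A,B)\mapsto A\xi_Y-\xi_YB$, for $A\in\mf g$ and $B\in\mf h$. The maps $A\xi_Y$ are all those which vanish on $Y^\perp$. Taking $B=C^*-C$ with $C\in\Hom(Y^\perp,Y)$ gives the maps $\xi_YC$, which are all those which vanish on $Y$.
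\end{proof}

The function $\|m\|$ is trivial on $S_Y$, and $m$ scales $d\xi$ by $\|m\|^\ell$. So there is an invariant measure $d\dot m$ on $M/S_Y$ with
\begin{equation}\label{base}
d\xi=\|m\|^\ell\,d\dot m\qquad\text{at }\xi=m\xi_Y .
\end{equation}

\subsection{The Cayley transform}
Put
\[
H_Y'=\{y\in H_Y\mid y-1\in\GL(Y)\},\qquad \mf a=\{x\in\End(Y)\mid x+x^*+1=0\}=-\tfrac12+\mf h_Y .
\]
Transport $ds$ to $\mf h_Y$ by \eqref{transport}. This determines a Haar measure $dy$ on $H_Y$ and a translation-invariant measure $dx$ on $\mf a$.

\begin{lemma}\label{cayley}
The map $y\mapsto x=(y-1)^{-1}$ is an analytic isomorphism from $H_Y'$ onto an open subset of full measure in $\mf a$. We have
\[
x^*=-yx\qquad\text{and}\qquad dx=\|y-1\|^{-(k+\kappa)}\,dy .
\]
\end{lemma}

\begin{proof}
Let $x\in\GL(Y)$ and $y=1+x^{-1}$. Then
\[
(y-1)(x+x^*+1)(y-1)^*=yy^*-1,
\]
so $y\in H_Y'$ if and only if $x\in\mf a$. The image is therefore the set of invertible elements of $\mf a$. It contains $-\half$, so it has full measure. Next, $x^*=-1-x=-yx$. Hence the differential sends the tangent vector $By$, with $B\in\mf h_Y$, to $-xByx=xBx^*$. Now apply Lemma \ref{modulus}.
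\end{proof}

\begin{defn}
For $y\in H_Y'$ and $x=(y-1)^{-1}$, put
\[
n_Y(y)=n(\xi_Y,\xi_Yx\xi_Y^*)\in N\qquad\text{and}\qquad y_G=\xi_Yx\xi_Y^{-1}\in G .
\]
\end{defn}

Directly from the definitions, for $h\in H_Y$ and $h'\in H_{Y^\perp}$ we have
\begin{equation}\label{equiv}
\Int(\Delta(hh'))\,n_Y(y)=n_Y(hyh^{-1}).
\end{equation}

\begin{remark}
The Goldberg-Shahidi norm is $\Norm(n(\xi,\eta))=1+\xi^*\eta^{-1}\xi$. On the fibre over $\xi_Y$ it is just the inverse Cayley transform $x\mapsto 1+x^{-1}$.
\end{remark}

\subsection{Reduction to $H_Y$}

\begin{prop}\label{notori}
For a nonnegative Borel function $f$ on $N$,
\[
\int_Nf(n)\,dn=\sum_Y\int_{M/S_Y}|\delta_N(m)|\int_{H_Y'}f(\Int(m)n_Y(y))\,\|y-1\|^{-(k+\kappa)}\,dy\,d\dot m .
\]
\end{prop}

\begin{proof}
Put $\varphi(\xi)=\int_{\mf z}f(n(\xi,s-\half\xi\xi^*))\,ds$. By Lemma \ref{orbits} and \eqref{base},
\[
\int_Nf(n)\,dn=\int_{\Hom(X,W)}\varphi(\xi)\,d\xi=\sum_Y\int_{M/S_Y}\varphi(m\xi_Y)\,\|m\|^\ell\,d\dot m .
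\]
For $m=m(g,h)$, replace $s$ by $gsg^*$ and then use \eqref{transport}. This gives
\[
\varphi(m\xi_Y)=\|m\|^{k+\kappa}\int_{\mf a}f\big(\Int(m)\,n(\xi_Y,\xi_Yx\xi_Y^*)\big)\,dx .
\]
Lemma \ref{cayley} converts this into the required integral over $H_Y'$.
\end{proof}

\section{Tori and discriminants}\label{disc}

\subsection{Weyl's formula}
For a maximal $F$-torus $T$ of $H_Y$, put
\[
W_{H_Y}(T)=N_{H_Y}(T)/Z_{H_Y}(T),\qquad D_{H_Y}(\gm)=\det\nolimits_F(\Ad(\gm)-1;\mf h_Y/\mf t).
\]
The number $r=\dim_F\mf t$ is $k$ in the unitary case and $\lfloor k/2\rfloor$ otherwise.

Call $y\in H_Y'$ \emph{regular} if it has $k$ distinct eigenvalues on $Y$, and let $T_{\reg}$ be the set of $\gm\in T$ for which $\epsilon\gm$ is a regular element of $H'_Y$. The next lemma is Weyl's integration formula. We recall the usual proof, since $H_Y$ may be disconnected and $F$ may have positive characteristic.

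\begin{lemma}\label{weyl}
The set $T_{\reg}$ has full measure in $T$. For $\gm\in T_{\reg}$, the centralizer of $\gm$ in $H_Y$ is $Z_{H_Y}(T)$, and it contains $T$ as an open subgroup. For a nonnegative Borel function $\varphi$ on $H_Y'$,
\[
\int_{H_Y'}\varphi(y)\,dy=\sum_T|W_{H_Y}(T)|^{-1}\int_T|D_{H_Y}(\gm)|\int_{H_Y/Z_{H_Y}(T)}\varphi(h\epsilon\gm h^{-1})\,d\dot h\,d\gm ,
\]
where $d\dot h$ is the quotient of $dy$ by the Haar measure on $Z_{H_Y}(T)$ extending $d\gm$.
\end{lemma}

\begin{proof}
First, $H_Y'\subseteq\epsilon\mathbf H_Y^\circ$. Only the orthogonal case needs comment, and there $x^*=-yx$ gives $\det y=(-1)^k=\det\epsilon$.

Over $\overline F$, the eigenvalues of a point of $\mathbf T$ are $t_1,\dots,t_k$ in the unitary case. Otherwise they are $t_1^{\pm1},\dots,t_r^{\pm1}$, together with $1$ if $k$ is odd. The $t_i\neq0$ are arbitrary. So regularity is a nonempty Zariski open condition on $\epsilon\mathbf T$ and on $\epsilon\mathbf H_Y^\circ$, and it holds almost everywhere on each.

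Let $y$ be regular. Its commutant in $\End(Y)$ is the \'etale algebra $E[y]$, so its centralizer $\mathbf Z$ in $\mathbf H_Y$ is commutative and diagonalizable. As $y$ is semisimple, $\mathbf Z$ is defined over $F$ and has Lie algebra $\ker(\Ad(y)-1)$ \cite[9.1]{Borel}. The semisimple element $\epsilon y$ of $\mathbf H_Y^\circ$ lies in a maximal torus \cite[11.10]{Borel}. Any such torus is contained in $\mathbf Z$, and so equals $\mathbf Z^\circ$. Thus $\epsilon y$ lies in a unique maximal torus $\mathbf T=\mathbf Z^\circ$, and $Z=Z_{H_Y}(T)$.

It follows that the set of regular elements is the disjoint union of the images of the maps
\[
H_Y/Z_{H_Y}(T)\times T_{\reg}\to H_Y',\qquad (h,\gm)\mapsto h\epsilon\gm h^{-1},
\]
and that their nonempty fibres are the free orbits $\{(hw,w^{-1}\gm w)\}$ of $W_{H_Y}(T)$. By equivariance it suffices to find the Jacobian at $(1,\gm)$. Write $\mf h_Y=\mf q\oplus\mf t$, with $\mf q$ the image of $\Ad(\gm)-1$. After right translation, the differential is $1-\Ad(\gm)$ on $\mf q$ and the identity on $\mf t$. Its modulus is $|D_{H_Y}(\gm)|\neq0$, and the formula follows by change of variables.
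\end{proof}

\begin{defn}
Put $\Delta_T=\Delta(Z_{H_Y}(T)\times H_{Y^\perp})$.
\end{defn}

By Lemmas \ref{orbits} and \ref{weyl} and \eqref{equiv}, this is the stabilizer in $M$ of $n_Y(\epsilon\gm)$ for every $\gm\in T_{\reg}$.

\subsection{The twisted discriminant}
Identify $G$ with $\GL(Y)$ through $\xi_Y$, and let $\theta(g)=(g^*)^{-1}$. Then $G^\theta=H_Y$, and $y_G$ becomes $x=(y-1)^{-1}$. For $y=\epsilon\gm$ with $\gm\in T_{\reg}$, the map $\sigma=\Ad(x)\circ d\theta$ on $\mf g=\End(Y)$ is $\sigma(A)=-xA^*x^{-1}$. It fixes $\mf t$ pointwise, and by definition
\[
D_G^\theta(y_G)=\det\nolimits_F(\sigma-1;\mf g/\mf t).
\]

\begin{lemma}\label{twisted}
With this notation, $|D_G^\theta(y_G)|=|2|^r\,|D_{H_Y}(\gm)|\,\|y-1\|^{-\kappa}$.
\end{lemma}

\begin{proof}
Since $x^*=-yx$, we have $x^{-1}\sigma(xB)=B^*y$. So $\sigma$ is conjugate to the map $\rho(B)=B^*y$. Take $t\in F$ close to $1$ but different from $1$, put $u=ty$, and consider
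\[
\Psi(C)=(1-t\rho)\big(C(1-u)\big)=C-(C+C^*)u+u^*C^*u .
\]
From the first expression, $|\det_F\Psi|=|\det_F(1-t\sigma;\mf g)|\,\|1-u\|^k$. From the second,
\begin{align*}
\Psi(C)&=C-t^2y^{-1}Cy&&\text{for } C\in\mf h_Y,\\
\Psi(C)+\Psi(C)^*&=(1-u)^*(C+C^*)(1-u)&&\text{for } C\in\mf g .
\end{align*}
Thus $\Psi$ preserves $\mf h_Y$. The map $C\mapsto C+C^*$ identifies $\mf g/\mf h_Y$ with the self-adjoint elements, so by Lemma \ref{modulus} the modulus of $\Psi$ on this quotient is $\|1-u\|^{k-\kappa}$. Comparing the two values of $|\det_F\Psi|$ gives
\[
|\det\nolimits_F(1-t\sigma;\mf g)|=|\det\nolimits_F(1-t^2\Ad(y)^{-1};\mf h_Y)|\;\|1-ty\|^{-\kappa}.
\]
The subspace $\mf t$ contributes $|1-t|^r$ on the left and $|1-t^2|^r$ on the right. Divide by $|1-t|^r$ and let $t\to1$. Since $\Ad(y)=\Ad(\gm)$ has modulus $1$ on $\mf h_Y/\mf t$, we obtain the lemma.
\end{proof}

Substituting in \eqref{J}, we find
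\begin{equation}\label{Jsimple}
J_T(\gm)=|2|^{r/2}\,|D_{H_Y}(\gm)|\,\|\epsilon\gm-1\|^{\half(\ell-k-\kappa)} .
\end{equation}

\section{The integration formulas}\label{final}

\subsection{Haar measure}
For each $Y$, let $d_0h'$ be the Haar measure on $H_{Y^\perp}$ for which $d\dot m$ is the quotient of $dm$ by the measure $dy\,d_0h'$ on $S_Y\cong H_Y\times H_{Y^\perp}$. Let $d_0z$ be the Haar measure on $\Delta_T$ extending $d\gm\,d_0h'$.

\begin{prop}\label{haar}
For $f$ nonnegative Borel, or in $L^1(N,dn)$,
\[
\int_Nf(n)\,dn=\sum_{Y,T}|W_{H_Y}(T)|^{-1}\int_T\frac{|D_{H_Y}(\gm)|}{\|\epsilon\gm-1\|^{k+\kappa}}\int_{M/\Delta_T}f(\Int(m)n_Y(\epsilon\gm))\,|\delta_N(m)|\,\frac{dm}{d_0z}\,d\gm .
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{weyl} to the inner integral in Proposition \ref{notori}. By \eqref{equiv},
\[
\Int(m)\,n_Y(h\epsilon\gm h^{-1})=\Int(m\Delta(h))\,n_Y(\epsilon\gm),
\]
and $|\delta_N(m\Delta(h))|=|\delta_N(m)|$. So the integrals over $M/S_Y$ and over $H_Y/Z_{H_Y}(T)=S_Y/\Delta_T$ combine into one over $M/\Delta_T$.
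\end{proof}

\subsection{The $\Int(M)$-invariant measure}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{haar} to $f(n)\|\eta\|^{-e/2}$. At the point $\Int(m)n_Y(\epsilon\gm)$ we have
\[
\|\eta\|^{-e/2}=|\delta_N(m)|^{-1}\,\|\xi_Y\xi_Y^*\|^{-e/2}\,\|\epsilon\gm-1\|^{e/2}.
\]
The factor $|\delta_N(m)|$ cancels, and $\|\epsilon\gm-1\|$ occurs with the total exponent
\[
e/2-(k+\kappa)=\tfrac12(\ell-k-\kappa).
\]
By \eqref{Jsimple}, the weight on $T$ is therefore $J_T(\gm)/c_Y$, where $c_Y=|2|^{r/2}\|\xi_Y\xi_Y^*\|^{e/2}$. This constant does not depend on $T$, so the theorem holds with $dh'=c_Y\,d_0h'$.
\end{proof}

\begin{remark}
By the definitions of $d\dot m$ and $dy$, the measure $d_0h'$ is the one for which the isomorphism
\[
\mf m/\mf h_{Y^\perp}\to\Hom(X,W)\times\mf z,\qquad (A,B)\mapsto(A\xi_Y-\xi_YB,\ \xi_YB\xi_Y^*)
\]
carries $dm/d_0h'$ to $dn$. This agrees with the choice of differential forms in \cite[Section 8.5]{MS}, so Proposition \ref{haar} is the formula of \cite[Section 11.1]{MS} with the same constants. The $\Int(M)$-invariant formula is stated there up to normalization of measure, and $c_Y$ supplies that normalization.
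\end{remark}

\begin{remark}
We have taken $\Delta_T$ to be the stabilizer of $n_Y(\epsilon\gm)$, as in the introduction of \cite{MS}. Section 4 of that paper describes it as $\Delta(Z_H(T))$. When $V$ is orthogonal, $k$ is odd and $\ell>k$, the torus $T$ fixes a line in $Y$, and $Z_H(T)$ does not preserve $Y$. In that case the description must be read as the stabilizer.
\end{remark}

\subsection{Two examples}
For $G^1=\mathrm{Sp}_8$ with $k=2$ and $\gm=\mathrm{diag}(a,a^{-1})$, formula \eqref{Jsimple} gives
\[
J_T(\gm)=|2|^{1/2}\,|a-1|^3\,|a+1|^2\,|a|^{-5/2}.
\]
For $G^1=\mathrm O_5$ with $k=1$, the torus is trivial and $J_T=|2|^{3/2}$. These agree with the examples in \cite[Section 11.3]{MS}, the first up to the constant $|2|^{1/2}$.

\begin{thebibliography}{99}

\bibitem{Borel} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Grad. Texts in Math. 126, Springer, 1991.

\bibitem{BI} N.~Bourbaki, \emph{Int\'egration}, Chapitres 7 et 8, Hermann, 1963.

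\bibitem{BV} N.~Bourbaki, \emph{Vari\'et\'es diff\'erentielles et analytiques, fascicule de r\'esultats}, Hermann, 1967 and 1971.

\bibitem{Br} E.~Brenner, \emph{Stability of the local gamma factor in the unitary case}, arXiv:math/0608101.

\bibitem{GS98} D.~Goldberg and F.~Shahidi, \emph{On the tempered spectrum of quasi-split classical groups}, Duke Math. J. \textbf{92} (1998), 255--294.

\bibitem{JLZ} D.~Jiang, Z.~Luo and L.~Zhang, \emph{Harmonic analysis and gamma functions on symplectic groups}, Mem. Amer. Math. Soc. \textbf{295}, no.~1473; arXiv:2006.08126.

\bibitem{Li} W.-W.~Li, \emph{On a pairing of Goldberg-Shahidi for even orthogonal groups}, arXiv:1203.4714.

\bibitem{MPP} M.~McKee, A.~Pasquale and T.~Przebinda, \emph{Symmetry breaking operators for dual pairs with one member compact}, arXiv:2107.09348.

\bibitem{MS13} A.~Mitra and S.~Spallone, \emph{An integration formula for unipotent radicals}, arXiv:1301.2192.

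\bibitem{MS} A.~Mitra and S.~Spallone, \emph{Towards a Goldberg-Shahidi pairing for classical groups}, Forum Math., doi:10.1515/forum-2017-0033; arXiv:1601.03581. Section numbers refer to the arXiv version.

\bibitem{S95} F.~Shahidi, \emph{The notion of norm and the representation theory of orthogonal groups}, Invent. Math. \textbf{119} (1995), 1--36.

\bibitem{IFS} S.~Spallone, \emph{An integration formula of Shahidi}, in: Harmonic analysis on reductive, $p$-adic groups, Contemp. Math. 543, Amer. Math. Soc., 2011.

\bibitem{Weyl} H.~Weyl, \emph{The classical groups}, Princeton University Press, 1939.

\bibitem{Yu} X.~Yu, \emph{Residues of standard intertwining operators on $p$-adic classical groups}, Forum Math. \textbf{28} (2016).

\end{thebibliography}

\end{document}
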